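\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\bX}{\mathbf{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sp}{\mathcal{S}^{p}_{1,+}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{center}
{\sc\Large A Short Proof of the Oracle Inequality\\[0.15cm]
for the Sparse Single-Index Model}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Consider the regression model $Y=f^{\star}(\theta^{\star T}\bX)+W$, in which neither the link $f^{\star}$ nor the index $\theta^{\star}\in\mathbb R^p$ is known and $p$ may exceed the sample size. Alquier and Biau proved that one draw from a suitable Gibbs posterior satisfies a sparsity oracle inequality with high probability. We give a short, self-contained proof of their theorem, with the same assumptions, prior and temperature. It rests on a pointwise bound for the expected posterior density, obtained from the Cauchy--Schwarz inequality and a single exponential moment. No Kullback--Leibler divergence, variational formula or union bound is needed, and all constants are explicit.
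\end{abstract}

\section{Introduction}

Suppose that we observe $n$ independent copies $(\bX_1,Y_1),\hdots,(\bX_n,Y_n)$ of a pair $(\bX,Y)\in\mathbb R^p\times\mathbb R$ which obeys the single-index model
\begin{equation}
\label{SI}
Y=f^{\star}(\theta^{\star T}\bX)+W,\qquad \mathbb E[W|\bX]=0.
\end{equation}
When $p$ is large, accurate prediction remains possible if $\theta^{\star}$ has few nonzero coordinates. Alquier and Biau \cite{AB} made this precise for an estimate drawn at random from a Gibbs posterior. Their main theorem bounds its excess risk, up to a constant factor, by the best trade-off between approximation error and a penalty of order $(M\log n+|I|\log(pn))/n$. Here $I$ is a set of active coordinates and $M$ is the number of terms used to expand the link.
\medskip

The original proof follows the PAC-Bayesian method of Catoni \cite{Catoni}. Bernstein's inequality yields two deviation bounds, one leading from the risk to the empirical risk and one leading back. They are joined by a union bound and by the variational formula for the Kullback--Leibler divergence. An auxiliary distribution is then built around the oracle, two divergences are estimated, and the averaged risk is expanded into five remainder terms. Steffen \cite{Steffen}, whose extension to multi-index models is the closest later work we know of, keeps this plan.
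\medskip

General results on Gibbs posteriors also proceed in two stages. Wang and Yang \cite{WY} combine two PAC-Bayesian inequalities to bound the posterior average of the risk. Syring and Martin \cite{SM}, in the tradition of Ghosal, Ghosh and van der Vaart \cite{GGV}, avoid the variational formula by treating the numerator and the denominator of the posterior separately. In their basic theorem, the denominator is controlled through a variance, so the exceptional probability decays only polynomially. This does not give the logarithmic dependence on the confidence level found in \cite{AB}.
\medskip

In this note, we prove the theorem in one stage. The Cauchy--Schwarz inequality moves the normalizing constant of the posterior to the numerator. The data then enter only through the difference between the empirical risks of two fixed parameters, whose exponential moment takes a few lines to bound. What remains is to find a set of good parameters with enough prior mass, and one homothety does this for the index and the link together.
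\medskip

The ingredients have precedents, and our contribution is the short proof obtained by combining them. Comparing parameters in pairs is the principle of Catoni's relative bounds \cite{Catoni}. Audibert and Catoni \cite{AC} and Baraud \cite{Baraud} build robust posteriors from such comparisons, and analyze them by bounding the expected reciprocal of an integral. Our Cauchy--Schwarz step is an elementary relative of that device. The homothety argument is the one of Blum and Kalai \cite{BK} for universal portfolios, used on general convex sets by Hazan, Agarwal and Kale \cite{HAK}. A homothetic simplex also appears in \cite{AB}, for the index alone.
\medskip

Section \ref{secmain} recalls the estimate and states the oracle inequality (Theorem \ref{main}). The complete proof is in Section \ref{secproofs}, and it relies on none of the results cited above.

\section{Sparse single-index estimation}
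\label{secmain}

The setting and the procedure are those of Alquier and Biau \cite{AB}.

\subsection{Notation}

Denote by $\Sp$ the set of vectors $\theta\in\mathbb R^p$ with $\|\theta\|_1=1$ whose first nonzero coordinate is positive. The data follow (\ref{SI}) with $\theta^{\star}\in\Sp$ and $f^{\star}:[-1,1]\to\mathbb R$ measurable. Two conditions are imposed.
\medskip

\noindent\textbf{Assumption $\mathbf N$.} For some $\sigma,L>0$ and every integer $k\geq2$,
$$\mathbb E\left[|W|^k\,|\,\bX\right]\leq\frac{k!}{2}\sigma^2L^{k-2}.$$

\noindent\textbf{Assumption $\mathbf B$.} We have $\|\bX\|_\infty\leq1$ almost surely, and $\|f^{\star}\|_\infty\leq C$ for a known constant $C\geq1$.
\medskip

Links are expanded in a dictionary of differentiable functions $\varphi_j:[-1,1]\to[-1,1]$, $j\geq1$, which satisfy $\|\varphi_j'\|_\infty\leq\ell j$ for some $\ell>0$. The risk and the empirical risk of a pair $u=(\theta,f)$ are
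$$R(u)=\mathbb E\left[\left(Y-f(\theta^T\bX)\right)^2\right],\qquad
R_n(u)=\frac1n\sum_{i=1}^n\left(Y_i-f(\theta^T\bX_i)\right)^2,$$
and its excess risk is $\cE(u)=R(u)-R(\theta^{\star},f^{\star})$.

\subsection{Estimation procedure}

The letter $I$ always denotes a nonempty subset of $\{1,\hdots,p\}$, and $M$ an integer between $1$ and $n$. Let $\Sp(I)$ consist of the elements of $\Sp$ whose support is $I$. This set is the disjoint union of $2^{|I|-1}$ congruent, relatively open simplices of dimension $|I|-1$, one for each admissible pattern of signs. We write $\mu_I$ for its uniform probability measure.
\medskip

For $\beta\in\mathbb R^M$, put $f_\beta=\sum_{j=1}^M\beta_j\varphi_j$ and $\|\beta\|=\sum_{j=1}^Mj|\beta_j|$. For $\Lambda>0$, let
$$\mathcal F_M(\Lambda)=\left\{f_\beta:\beta\in\mathbb R^M,\ \|\beta\|\leq\Lambda,\ \beta_M\neq0\right\}.$$
Let $\nu_M$ be the distribution of $f_\beta$ when $\beta$ is uniform on the ball $\{\beta\in\mathbb R^M:\|\beta\|\leq C+1\}$. Since $\{\beta_M=0\}$ is a null set, $\nu_M$ is carried by $\mathcal F_M(C+1)$. The prior is the probability measure
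\begin{equation}
\label{prior}
\pi=\frac1Z\sum_{I,M}10^{-|I|-M}\binom{p}{|I|}^{-1}\mu_I\otimes\nu_M,
\end{equation}
where $Z=\big(\sum_{i=1}^p10^{-i}\big)\big(\sum_{M=1}^n10^{-M}\big)\leq1$. We view it as a Borel measure on the finite-dimensional set
$$\cU=\Sp\times\left\{f_\beta:\beta\in\mathbb R^n,\ \|\beta\|\leq C+1\right\}.$$
Given an inverse temperature $\lambda>0$, the Gibbs posterior $\hat\rho_\lambda$ has density
$$\frac{\dd\hat\rho_\lambda}{\dd\pi}(u)=\frac{e^{-\lambda R_n(u)}}{\int_{\cU}e^{-\lambda R_n}\,\dd\pi}.$$
Conditionally on the data, the estimate $(\hat\theta_\lambda,\hat f_\lambda)$ is drawn from $\hat\rho_\lambda$. Probabilities below refer to the sample and this draw jointly.

\subsection{Sparsity oracle inequality}

The approximation error attached to $(I,M)$ is
$$\cE_{I,M}=\inf\left\{\cE(u):u\in\Sp(I)\times\mathcal F_M(C)\right\}.$$
In \cite{AB} it is written $R(\theta^{\star}_{I,M},f^{\star}_{I,M})-R(\theta^{\star},f^{\star})$, with $(\theta^{\star}_{I,M},f^{\star}_{I,M})$ a minimizer. We shall not need the infimum to be attained. Set $K=2C+1$ and
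$$w=8K\max[L,K],\qquad V=K^2+4\sigma^2,\qquad c=4K(C+1)(1+\ell).$$

\begin{theo}
\label{main}
Let Assumptions $\mathbf N$ and $\mathbf B$ be satisfied, and choose
\begin{equation}
\label{lambda}
\lambda=\frac{n}{w+2V}.
\end{equation}
For every $\delta\in\,]0,1[$, with probability at least $1-\delta$,
\begin{equation}
\label{explicit}
\cE(\hat\theta_\lambda,\hat f_\lambda)\leq\inf_{I,M}\left\{3\Big(\cE_{I,M}+\frac cn\Big)
+\frac2\lambda\Big(M\log(10n)+|I|\log(20pn)+\log\frac1\delta\Big)\right\}.
\end{equation}
Consequently, with probability at least $1-\delta$,
\begin{equation}
\label{oracle}
\cE(\hat\theta_\lambda,\hat f_\lambda)\leq\Xi\,\inf_{I,M}\left\{\cE_{I,M}
+\frac{M\log(Cn)+|I|\log(pn)+\log(2/\delta)}{n}\right\},
\end{equation}
where $\Xi=5c+12(w+2V)$ depends only on $L$, $C$, $\sigma$ and $\ell$.
\end{theo}

Inequality (\ref{oracle}) is the main theorem of \cite{AB} (Theorem 2.1 of the preprint, Theorem 2 of the journal version).

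\begin{rem}
The explicit bound reached at the end of the original proof has the same leading factor $3$ as (\ref{explicit}). At confidence level $1-\delta$, its complexity term is
$$\frac4\lambda\Big(M\log(10(C+1)n)+|I|\log(40epn)+\log\frac2\delta\Big),$$
which is more than twice the one in (\ref{explicit}).
\end{rem}

\section{Proofs}
\label{secproofs}

\subsection{Preliminary results}

For $u=(\theta,f)\in\cU$, let $g_u=f(\theta^T\bX)-f^{\star}(\theta^{\star T}\bX)$, so that $Y-f(\theta^T\bX)=W-g_u$. Since $\|f\|_\infty\leq C+1$ and $\mathbb E[W|\bX]=0$, we have
\begin{equation}
\label{basic}
|g_u|\leq K\ \mbox{ almost surely}\qquad\mbox{and}\qquad\cE(u)=\mathbb E[g_u^2].
\end{equation}
The following lemma is the only estimate on the sample that we need.

\begin{lem}
\label{pair}
With $\lambda$ as in (\ref{lambda}), for all $u,v\in\cU$,
$$\mathbb E\,e^{\lambda[R_n(v)-R_n(u)]}\leq e^{\lambda[3\cE(v)-\cE(u)]/2}.$$
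\end{lem}

\noindent{\bf Proof of Lemma \ref{pair}}.\quad Put $t=\lambda/n$, so that (\ref{lambda}) reads $1-wt=2Vt$. One observation contributes to the exponent the amount
$$t\left[(W-g_v)^2-(W-g_u)^2\right]=z+sW,$$
where $z=t(g_v^2-g_u^2)$ and $s=2t(g_u-g_v)$ are functions of $\bX$. By (\ref{basic}), $|z|\leq K^2t$ and $L|s|\leq4KLt$. Both are therefore at most $wt/2<1/2$. Expanding the exponential, as in the usual proof of Bernstein's inequality, we get from $\mathbb E[W|\bX]=0$ and Assumption $\mathbf N$ that
$$\mathbb E\left[e^{sW}|\bX\right]\leq1+\frac{\sigma^2}{2}\sum_{k\geq2}|s|^kL^{k-2}=1+\frac{\sigma^2s^2/2}{1-L|s|}.$$
Multiply this by $e^z\leq\frac1{1-z}=1+z+\frac{z^2}{1-z}$ to obtain
$$\mathbb E\left[e^{z+sW}|\bX\right]\leq1+z+\frac{z^2}{1-z}+\frac{\sigma^2s^2/2}{(1-z)(1-L|s|)}.$$
Both denominators are at least $(1-wt/2)^2\geq1-wt=2Vt$. Moreover, $z^2\leq K^2t^2(g_u^2+g_v^2)$ and $s^2\leq8t^2(g_u^2+g_v^2)$, so the two numerators add up to at most $Vt^2(g_u^2+g_v^2)$. Hence
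$$\mathbb E\left[e^{z+sW}|\bX\right]\leq1+z+\frac t2\left(g_u^2+g_v^2\right)=1+\frac t2\left(3g_v^2-g_u^2\right).$$
Taking expectations and using $1+x\leq e^x$ gives $\mathbb E\,e^{z+sW}\leq e^{t[3\cE(v)-\cE(u)]/2}$. The lemma follows by independence of the $n$ observations.
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{main}}

Let $r$ be such that the set $G=\{v\in\cU:\cE(v)\leq r\}$ has positive prior mass. By the Cauchy--Schwarz inequality,
$$\pi(G)^2\leq\int_{\cU}e^{-\lambda R_n}\,\dd\pi\,\int_Ge^{\lambda R_n}\,\dd\pi.$$
Thus, for every $u\in\cU$, Tonelli's theorem and Lemma \ref{pair} give
\begin{equation}
\label{density}
\mathbb E\left[\frac{\dd\hat\rho_\lambda}{\dd\pi}(u)\right]
\leq\frac1{\pi(G)^2}\int_G\mathbb E\,e^{\lambda[R_n(v)-R_n(u)]}\,\dd\pi(v)
\leq\frac{e^{\lambda[3r-\cE(u)]/2}}{\pi(G)}.
\end{equation}
The left-hand side is the density, with respect to $\pi$, of the unconditional distribution of $(\hat\theta_\lambda,\hat f_\lambda)$. Integrating (\ref{density}) over $\{u:\cE(u)>x\}$, we find that, for every real $x$,
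\begin{equation}
\label{tail}
\mathbb P\left(\cE(\hat\theta_\lambda,\hat f_\lambda)>x\right)\leq\frac{e^{\lambda(3r-x)/2}}{\pi(G)}.
\end{equation}

Now fix $I$, $M$ and $u_0\in\Sp(I)\times\mathcal F_M(C)$, and take $r=\cE(u_0)+c/n$. Lemma \ref{mass} below shows that $\pi(G)\geq(10n)^{-M}(20pn)^{-|I|}$. The probability in (\ref{tail}) is then at most $\delta$ for
$$x=3\Big(\cE(u_0)+\frac cn\Big)+\frac2\lambda\Big(M\log(10n)+|I|\log(20pn)+\log\frac1\delta\Big).$$
These thresholds are deterministic, and the left-hand side of (\ref{tail}) is right-continuous in $x$. It is therefore still at most $\delta$ at their infimum over $I$, $M$ and $u_0$. This proves (\ref{explicit}).
\medskip

If $n\geq2$, then (\ref{oracle}) follows from (\ref{explicit}), because $\Xi\geq3$ and
$$\log(10n)\leq6\log(Cn),\qquad\log(20pn)\leq6\log(pn),\qquad3\leq5\log(2/\delta).$$
If $n=1$, it holds because $\cE\leq K^2\leq c\leq\Xi\log(2/\delta)$ on all of $\cU$.
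\hfill$\blacksquare$

\subsection{A technical lemma}

\begin{lem}
\label{mass}
For all $I$, $M$ and $u_0\in\Sp(I)\times\mathcal F_M(C)$,
$$\pi\left(\left\{v\in\cU:\cE(v)\leq\cE(u_0)+c/n\right\}\right)\geq(10n)^{-M}(20pn)^{-|I|}.$$
\end{lem}

\noindent{\bf Proof}.\quad Write $u_0=(\theta_0,f_{\beta_0})$ with $\beta_0\in\mathbb R^M$ and $\|\beta_0\|\leq C$. Among the $2^{|I|-1}$ simplices that make up $\Sp(I)$, let $\Delta$ be the one containing $\theta_0$. The set
$$Q=\Delta\times\left\{\beta\in\mathbb R^M:\|\beta\|\leq C+1\right\}$$
is convex, has dimension $|I|-1+M$ and contains $(\theta_0,\beta_0)$. Its homothetic image
$$Q'=\Big(1-\frac1n\Big)(\theta_0,\beta_0)+\frac1n\,Q$$
therefore lies in $Q$ and fills a fraction $n^{-(|I|-1+M)}$ of its volume. By (\ref{prior}), the pairs $v=(\theta,f_\beta)$ with $(\theta,\beta)\in Q'$ form a set of prior mass at least
$$10^{-|I|-M}\binom{p}{|I|}^{-1}\,2^{-(|I|-1)}\,n^{-(|I|-1+M)}\geq(10n)^{-M}(20pn)^{-|I|}.$$
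For any such pair, $\|\theta-\theta_0\|_1\leq2/n$ and $\|f_\beta-f_{\beta_0}\|_\infty\leq\|\beta-\beta_0\|\leq2(C+1)/n$. Since $\|f_{\beta_0}'\|_\infty\leq\ell\|\beta_0\|\leq\ell C$ and $\|\bX\|_\infty\leq1$, we have, almost surely,
$$|g_v-g_{u_0}|\leq\|f_\beta-f_{\beta_0}\|_\infty+\ell C\,\|\theta-\theta_0\|_1\leq\frac{2(C+1)(1+\ell)}{n}.$$
Finally, by (\ref{basic}), $\cE(v)-\cE(u_0)=\mathbb E[g_v^2-g_{u_0}^2]\leq2K\,\mathbb E|g_v-g_{u_0}|\leq c/n$.
\hfill$\blacksquare$

\end{document}
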